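\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pisol}{p_{\mathrm{isol}}}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Rigidity of random sets]{Rigidity of random sets for Freiman homomorphisms and other linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random sets, Freiman homomorphisms, random hypergraphs, sharp threshold, hitting time}

\begin{document}

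\begin{abstract}
We keep a random subset of the unknowns of a linear system with coefficients $\pm1$, and ask when every solution of the surviving equations, with values in any abelian group, extends to a solution of the whole system. This property is not monotone. For every regular, strictly balanced system that satisfies an expansion inequality, we prove a hitting time result and find the limiting probability inside the critical window. This determines the sharp threshold and the hitting time for extending Freiman homomorphisms of any fixed order from a random subset of a finite abelian group. The threshold was previously known up to a constant factor, for order two [Conlon and Gowers, 2017]. We also deduce that the copies of a strictly balanced hypergraph $H$ in a random hypergraph generate all $H$-divisible integer vectors as soon as they cover every edge, which was known for graphs modulo two [Dubroff and Kahn, 2024].
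\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The threshold for connectedness of a random graph was found by Erd\H{o}s and R\'enyi~\cite{ER}, and Bollob\'as and Thomason~\cite{BT} showed that isolated vertices are the last obstruction to go. Connectedness is a statement about linear equations: the only solutions of $f(x)=f(y)$, taken over all edges $xy$, are the constants. The vanishing of the cohomology of a random complex~\cite{LM,MW} is a statement of the same kind. Hitting time results for it were proved by Kahle and Pittel~\cite{KP} and by Cooley, Del Giudice, Kang and Spr\"ussel~\cite{CDKS}.

In these models the \emph{equations} are chosen independently. Less is known when the \emph{unknowns} are chosen independently, and an equation survives only if all its unknowns do. We describe two such problems. Logarithms are natural, and \emph{with high probability} (\emph{whp}) means with probability tending to $1$.

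Let $A$ be a subset of an abelian group $G$. A map $f$ from $A$ to an abelian group is a \emph{Freiman homomorphism of order $h$} if, for $y_1,\dots,y_{2h}\in A$, the identity
\begin{equation}\label{eq:freiman}
 y_1+\dots+y_h=y_{h+1}+\dots+y_{2h}
\end{equation}
implies $f(y_1)+\dots+f(y_h)=f(y_{h+1})+\dots+f(y_{2h})$. An \emph{affine} map on $G$, that is, a group homomorphism plus a constant, restricts to such a map. We call $A$ \emph{$h$-rigid} if it has no other Freiman homomorphisms of order $h$. Fiz Pontiveros~\cite{FP} began the study of this property for random subsets of $\ZZ_n$, treating densities $n^{-1/2+o(1)}$. Conlon and Gowers found the order of the threshold.

\begin{thm}[\cite{CG}]\label{thm:CG}
There is a constant $C$ such that, if the elements of $\ZZ_n$ are chosen independently with probability $Cn^{-2/3}(\log n)^{1/3}$, then whp the chosen set is $2$-rigid. This is best possible up to the value of $C$.
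\end{thm}

This leaves open the value of the constant, and whether elements lying in no additive quadruple are the last obstruction.

In the second problem the unknowns are the edges of a random graph, and every copy of a fixed graph $H$ gives an equation. DeMarco, Hamm and Kahn~\cite{DHK} treated triangles, and Baron and Kahn~\cite{BK} odd cycles. Dubroff and Kahn extended both results.

\begin{thm}[\cite{DK}]\label{thm:DK}
Let $H$ be a strictly $2$-balanced graph. Then whp, if every edge of $G(N,p)$ lies in a copy of $H$, these copies span over $\FF_2$ all subgraphs of $G(N,p)$ that are $\FF_2$-sums of copies of $H$ in $K_N$.
\end{thm}

In this paper we prove a hitting time theorem for a general class of linear systems. It answers both questions left open by Theorem~\ref{thm:CG}, for all orders and all finite abelian groups. It also extends Theorem~\ref{thm:DK} to hypergraphs and to integer coefficients.

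\subsection{Model}

Fix an integer $k\ge3$ and a constant $\eps\in(0,1)$.

\begin{definition}
A \emph{system} is a $k$-uniform hypergraph on a set $V$ of $n$ vertices, in which each edge $e$ carries a non-empty set of vectors $\sigma\in\{-1,1\}^e$, called \emph{equations}. Let $A\subseteq V$ and let $\Gamma$ be an abelian group. A function $f\colon A\to\Gamma$ \emph{violates} an edge $e\subseteq A$ if $\sum_{x\in e}\sigma_xf(x)\ne0$ for some equation $\sigma$ on $e$. It is a \emph{solution on $A$} if it violates no edge inside $A$. Solutions on $V$ are called \emph{global}.
\end{definition}

\begin{definition}
A set $A\subseteq V$ is \emph{rigid} if, for every abelian group $\Gamma$, every solution $A\to\Gamma$ extends to exactly one global solution $V\to\Gamma$. A vertex of $A$ is \emph{isolated} if it lies in no edge inside $A$. We write $A^\circ$ for the set of non-isolated vertices of $A$.
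\end{definition}

Let $d(T)$ be the number of edges containing a set $T$. For $f\colon V\to\Gamma$, let $b(f)$ be the number of edges that $f$ violates, and let $w(f)$ be the least number of vertices at which $f$ differs from a global solution.

\begin{definition}
A system is \emph{admissible} if the following hold for some $D\ge1$.
\begin{itemize}
\item[(A1)] Every vertex lies in exactly $D$ edges.
\item[(A2)] $d(T)\le n^{-\eps}D^{(k-|T|)/(k-1)}$ whenever $2\le|T|\le k-1$.
\item[(A3)] $b(f)\ge\eps D\,w(f)$ for every divisible abelian group $\Gamma$ and every $f\colon V\to\Gamma$.
\end{itemize}
\end{definition}

Condition (A2) is a form of strict balancedness. Condition (A3) is the analogue of the coboundary inequality of Meshulam and Wallach~\cite{MW}. All three conditions concern only the deterministic system.

Give each vertex an independent \emph{birth time}, uniform in $[0,1]$, and let $A_p$ be the set of vertices born at time at most $p$. Set
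\[
 \pisol:=\sup\{p\in[0,1]\mid A_p\text{ has an isolated vertex}\}.
\]
Rigidity is not monotone, since a new vertex may be isolated.

\subsection{Main results}

We use the notation
\[
 q:=D^{-1/(k-1)},\qquad L:=\log(nq),\qquad \lambda(p):=Dp^{k-1},\qquad \mu(p):=npe^{-\lambda(p)}.
\]
The first two theorems apply to any sequence of admissible systems with $n\to\infty$.

\begin{thm}\label{thm:main}
Let $\omega=\omega(n)\to\infty$. With high probability the following hold.
\begin{enumerate}
\item $\left|\lambda(\pisol)-L-\frac{\log L}{k-1}\right|\le\omega$.
\item For all $p<\pisol$, the set $A_p$ is empty or has an isolated vertex.
\item For all $p\ge\pisol$, the set $A_p$ is rigid, and $\pisol$ is the least number with this property.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:window}
Suppose that $p\ge q$ and $\mu(p)\to\mu_0\in(0,\infty)$. Then whp $A_p^\circ$ is rigid, and the number of isolated vertices of $A_p$ is asymptotically Poisson with mean $\mu_0$. In particular, $\Pr(A_p\text{ is rigid})\to e^{-\mu_0}$.
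\end{thm}

For Freiman homomorphisms we take $V=G$. An element of $A$ is then called isolated if it occurs in no solution of~\eqref{eq:freiman} with $2h$ distinct entries from $A$.

\begin{thm}\label{thm:freiman}
Fix $h\ge2$ and let $G$ be an abelian group of order $n\to\infty$.
\begin{enumerate}
\item Whp, for all $p\ge(\log n)^2/n$ simultaneously,
\[
 A_p\text{ is $h$-rigid}\iff A_p\text{ has no isolated element}\iff p\ge\pisol.
\]
\item Suppose that the subgroup $2G$ satisfies $|2G|/\log n\to\infty$, as it does when $G$ is cyclic. Let $\kappa:=h!(h-1)!/(2h-1)$. If $c_n\to c\in\mathbb{R}$ and
\[
 p=\left(\frac{\kappa(\log n+\log\log n+c_n)}{n^{2h-2}}\right)^{1/(2h-1)},
\]
then $\Pr(A_p\text{ is $h$-rigid})\to\exp\left(-(\kappa e^{-c})^{1/(2h-1)}\right)$.
\end{enumerate}
\end{thm}

Thus the critical constant in Theorem~\ref{thm:CG} is $(2/3)^{1/3}$. For the groups not covered by (ii), the threshold and the window are still given by Theorems~\ref{thm:main} and~\ref{thm:window}. Some lower bound on $p$ is needed in (i), because an affine basis of $\FF_2^d$ is $h$-rigid.

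For the second application, let $H$ be an $r$-uniform hypergraph, $r\ge2$, with $k\ge3$ edges and $v$ vertices, each lying in an edge. It is \emph{strictly balanced} if
\[
 \frac{e(H')-1}{v(H')-r}<\frac{k-1}{v-r}\qquad\text{for all $H'\subseteq H$ with $2\le e(H')<k$}.
\]
Cliques and graph cycles are examples. An \emph{$r$-vector} is an integer vector $y$ indexed by the $r$-subsets of $[N]$, and $\deg_y(J):=\sum_{e\supseteq J}y_e$. We identify hypergraphs with their indicator vectors. For $0\le i\le r$, let $g_i$ be the greatest common divisor of the numbers $\deg_H(J)$ with $|J|=i$. We call $y$ \emph{$H$-divisible} if $g_{|J|}$ divides $\deg_y(J)$ whenever $|J|\le r$. Every integer combination of copies of $H$ is $H$-divisible. Let $(\cG_p)_{p\in[0,1]}$ be the random $r$-uniform hypergraph process on $[N]$, defined by birth times of the $r$-sets.

\begin{thm}\label{thm:H}
Let $H$ be strictly balanced. Whp, the following are equivalent for all $p$ simultaneously.
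\begin{enumerate}
\item Every edge of $\cG_p$ lies in a copy of $H$ in $\cG_p$.
\item Every $H$-divisible $r$-vector supported on $\cG_p$ is an integer combination of copies of $H$ in $\cG_p$.
\end{enumerate}
Moreover, whenever they hold, the following is true for every $m\ge2$: a $\ZZ_m$-combination of copies of $H$ on $[N]$ which is supported on $\cG_p$ is a $\ZZ_m$-combination of copies of $H$ in $\cG_p$.
\end{thm}

The case $r=m=2$ contains Theorem~\ref{thm:DK}.

\subsection{Related work}

Our starting point is the method of Cooley, Del Giudice, Kang and Spr\"ussel~\cite{CDKS}. They take a smallest cocycle not generated by minimal obstructions, observe that its support is \emph{traversable}, count traversable supports by a search process, and finish with the Meshulam--Wallach inequality. We also follow their treatment of non-monotonicity: a few long-lived obstructions cover the subcritical range, and none is born near or after the threshold.

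When the unknowns are sampled, the equations are dependent and the union bound over large supports fails. The new step is to run the search on a much smaller traversable set, a \emph{sketch}, from which the solution can be approximately rebuilt on all of $V$.

Encoding a large object by a small part of it is familiar from the container method~\cite{BMS,ST}, and the resampling in Lemma~\ref{lem:sketch} is modelled on a deletion argument of R\"odl and Ruci\'nski~\cite{RR}. Determinant bounds like the one in Lemma~\ref{lem:lattice} were used for the integer homology of the Linial--Meshulam complex~\cite{HKP,LP,NP}. To verify (A3) in our applications we use the self-correction argument of Blum, Luby and Rubinfeld~\cite{BLR} and the theory of integral designs~\cite{GJ,Wilson}. The fractional counterpart of Theorem~\ref{thm:H} for cliques, with non-negative real weights in place of integers, is studied in~\cite{JS,Tran}.

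\subsection{Paper overview}

Section~\ref{sec:prelim} collects tools, and Section~\ref{sec:outline} explains the argument informally. Isolated vertices are studied in Section~\ref{sec:sub}, and all other obstructions are excluded in Section~\ref{sec:super}. The four theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:conc} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Birth times and parameters}

We assume that $n$ is large. Implicit constants may depend on $k$ and $\eps$. An \emph{edge from $x$ into $W$} is an edge $e\ni x$ with $e\setminus\{x\}\subseteq W$.

Condition (A2) says that $d(T)q^{k-|T|}\le n^{-\eps}$. For a $(k-1)$-subset of an edge this gives $q\le n^{-\eps}$. For pairs it gives
\begin{equation}\label{eq:pairs}
 d(\{x,y\})\le n^{-\eps}qD,
\end{equation}
and summing over $y$ yields $nq\ge n^\eps$. Hence $\eps\log n\le L\le\log n$, and
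\begin{equation}\label{eq:codeg}
 d(T)p^{k-|T|}\le n^{-\eps/2}\qquad\text{for $p\le Lq$ and $2\le|T|\le k-1$}.
\end{equation}

The function $\mu(p)=\lambda(p)^{1/(k-1)}e^{L-\lambda(p)}$ is decreasing for $p\ge q$. Define times $q<p_-<\bar p<p_+<Lq$ by
\[
 \lambda(p_\pm)=L\pm\sqrt L,\qquad \mu(\bar p)=\sqrt L,
\]
and write $A^\pm:=A_{p_\pm}$. Note that $\mu(p_-)\ge e^{\sqrt L}$, $\mu(p_+)=o(1)$ and $np_+\le Le^L$.

Let $x\in F\subseteq V$ with $|F|\le L^3$, and let $p\le p_+$. Grouping edges by their intersection with $F$ and using~\eqref{eq:codeg}, we obtain
\begin{equation}\label{eq:step}
 \sum_{e\ni x,\ e\not\subseteq F}p^{|e\setminus F|}\le\lambda(p)+L^{3k}n^{-\eps/2}\le2L.
\end{equation}

\subsection{Probabilistic tools}

A \emph{$p$-random} set contains each element independently with probability $p$. We use Harris's inequality, the method of moments, and the Chernoff bounds, including the form $\Pr(Y\ge t)\le e^{-t}$ for binomial $Y$ and $t\ge7\EE Y$; see~\cite{JLR}. We also need Janson's inequalities.

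\begin{lem}[{\cite[Theorem~2.18]{JLR}}]\label{lem:janson}
Let $(T_i)$ be a finite family of subsets of $V$. Let $\nu:=\sum_ip^{|T_i|}$, and let $\Delta$ be the sum of $p^{|T_i\cup T_j|}$ over the ordered pairs $i\ne j$ with $T_i\cap T_j\ne\emptyset$. The probability that a $p$-random set contains no $T_i$ is at most
\[
 \min\left\{e^{-\nu+\Delta},\ e^{-\nu^2/(\nu+\Delta)}\right\}.
\]
\end{lem}

\subsection{Algebraic terminology}

Every abelian group embeds in a divisible one, and a homomorphism from a subgroup into a divisible group extends to the whole group. Let $U(A)$ be the quotient of $\ZZ^A$ by the subgroup generated by the equations on edges inside $A$. Solutions $A\to\Gamma$ correspond to homomorphisms $U(A)\to\Gamma$.

\begin{lem}\label{lem:criterion}
The following are equivalent: $A$ is rigid; every solution $A\to\QQ/\ZZ$ has exactly one global extension; the natural map $U(A)\to U(V)$ is an isomorphism.
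\end{lem}

\begin{proof}
The third statement implies the first, and the first implies the second. Homomorphisms to $\QQ/\ZZ$ separate the elements of any abelian group. Hence the existence of extensions forces the kernel of $U(A)\to U(V)$ to vanish, and their uniqueness forces the cokernel to vanish.
\end{proof}

\begin{lem}\label{lem:lattice}
Every set of vectors in $\ZZ^t$ of Euclidean length at most $k^2$ has a subset of at most $t(1+2\log_2k)$ non-zero vectors that generates the same group.
\end{lem}

\begin{proof}
Repeatedly choose a vector outside the lattice generated so far. The covolume of this lattice in its real span starts at $1$. It never drops below $1$, since its square is a positive integer. At most $t$ steps raise the rank, and each multiplies the covolume by at most $k^2$. Every other step divides it by at least $2$.
\end{proof}

\section{Intuition and outline of proofs}\label{sec:outline}

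\subsection{Minimal obstructions and the threshold}

A solution may take any value at an isolated vertex, so isolated vertices are the smallest obstructions to rigidity. A vertex lies in $\lambda(p)$ surviving edges on average. We therefore expect about $\mu(p)$ isolated vertices, and $\mu(p)=1$ gives the threshold in Theorem~\ref{thm:main}(i).

\subsection{Outline of the proofs}

Suppose that some solution $f$ on $A_p^\circ$ does not extend, and choose it with smallest support $S$. This support is traversable. If $|S|\le L^2$, a search process and Janson's inequality rule it out.

For larger $S$, we mark a small random proportion of $A_p$. Most vertices have an edge into the marked set, so the marked values of $f$ suggest a value for them. This defines a function on all of $V$. Treating the marked values as formal variables, subject to few relations by Lemma~\ref{lem:lattice}, we describe this function by a traversable set of size $o(|S|/\log L)$.

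There are few enough such descriptions for a union bound. It shows that the function violates few edges of the whole system, since otherwise $A_p$ would contain many violated edges. By (A3) the function is close to a global solution. Subtracting that solution from $f$ shrinks the support, a contradiction.

\section{Subcritical regime}\label{sec:sub}

\subsection{Counting obstructions}

Call distinct vertices $x,y$ \emph{twins} if there are more than $n^{-\eps/4}D$ sets $T$ of size $k-1$ such that $T\cup\{x\}$ and $T\cup\{y\}$ are both edges. By (A2), each $(k-1)$-set lies in at most $n^{-\eps}/q$ edges. Hence
\begin{equation}\label{eq:twins}
 \text{every vertex has at most } n^{-3\eps/4}/q\le n^{-\eps/2}/p_+\text{ twins}.
\end{equation}
For $S\subseteq F\subseteq V$, an edge is \emph{$(S,F)$-pendant} if it meets $F$ in exactly one vertex, and that vertex lies in $S$.

\begin{lem}\label{lem:pendant}
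Let $S\subseteq F$, where $|F|\le L^3$ and $S$ contains no pair of twins. Let $W$ be $p$-random with $p\le Lq$. The probability that no $(S,F)$-pendant edge $e$ satisfies $e\setminus F\subseteq W$ is at most $(1+o(1))e^{-|S|\lambda(p)}$, uniformly in $S$, $F$ and $p$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:janson} to the sets $e\setminus F$. By~\eqref{eq:pairs} we have $\nu=|S|\lambda(p)-o(1)$.

Consider distinct pendant edges $e,e'$ with $T:=(e\cap e')\setminus F\ne\emptyset$, and let $x'$ be the vertex of $e'$ in $S$. By~\eqref{eq:codeg} applied to $T\cup\{x'\}$, the pairs with $|T|\le k-2$ contribute at most $\nu2^k|S|n^{-\eps/2}$ to $\Delta$. Since $S$ contains no twins, those with $|T|=k-1$ contribute at most $|S|^2n^{-\eps/4}\lambda(p)$. Thus $\Delta=o(1)$.
\end{proof}

Let $I_p$ be the number of isolated vertices of $A_p$. Lemma~\ref{lem:pendant} gives $\EE I_p\le2\mu(p)$ for $p\le Lq$.

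\begin{lem}\label{lem:moments}
If $p\in[p_-,p_+]$ and $\mu(p)=\Omega(1)$, then $\EE\binom{I_p}{t}=(1+o(1))\mu(p)^t/t!$ for every fixed $t$. In particular, if $\mu(p)\to\infty$, then whp $I_p\ge\mu(p)/2$.
\end{lem}

\begin{proof}
By~\eqref{eq:twins} and $D=o(n^{k-1})$, almost all $t$-sets $S$ contain neither a pair of twins nor an edge. Condition on such a set lying in $A_p$. The probability that all its vertices are isolated is at most $(1+o(1))e^{-t\lambda(p)}$ by Lemma~\ref{lem:pendant}. By Harris's inequality and~\eqref{eq:codeg}, it is at least
\[
 \prod_{e\cap S\ne\emptyset}\left(1-p^{|e\setminus S|}\right)\ge(1-o(1))e^{-t\lambda(p)}.
\]
These sets give the main term, and sets containing an edge contribute nothing.

In a set containing twins, choose a maximal subset without twins, of size $t'<t$ say. Every other vertex of the set is a twin of a chosen one. By~\eqref{eq:twins} and Lemma~\ref{lem:pendant}, such sets contribute $O(\mu(p)^{t'}n^{-\eps/2})=o(\mu(p)^t)$. The last claim follows from Chebyshev's inequality.
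\end{proof}

\subsection{Excluding obstructions and determining the hitting time}

A vertex that is isolated at time $p$ has been isolated ever since its birth.

\begin{lem}\label{lem:nonew}
Whp no vertex born after $\bar p$ is ever isolated.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pendant}, a vertex born at time $p\le Lq$ is isolated at birth with probability at most $2e^{-\lambda(p)}$. For $p\ge Lq$, monotonicity bounds this probability by $2\exp(-L^{k-1})=o(1/n)$. As $\lambda$ is convex, the expected number of vertices in question is at most
\[
 2n\int_{\bar p}^{\infty}e^{-\lambda(p)}\,dp+o(1)\le\frac{2\mu(\bar p)}{(k-1)\lambda(\bar p)}+o(1)=o(1).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:pisol}
Theorem~\ref{thm:main}(i) holds. In particular, whp $\bar p<\pisol<p_+$.
\end{cor}

\begin{proof}
We may assume that $\omega\le\frac14\log L$. The two times with $\lambda(p)=L+\frac{\log L}{k-1}\pm\omega$ lie in $(\bar p,p_+)$ and satisfy $\mu(p)=(1+o(1))e^{\mp\omega}$. Whp there is an isolated vertex at the earlier time, by Lemma~\ref{lem:moments}. Whp there is none at the later time, by Markov's inequality, and none afterwards, by Lemma~\ref{lem:nonew}.
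\end{proof}

\subsection{Covering the interval}

\begin{lem}\label{lem:cover}
Whp, for every $p<\pisol$ with $A_p\ne\emptyset$, the set $A_p$ has an isolated vertex which either is the first vertex to be born or has no edge into $A^-$.
\end{lem}

\begin{proof}
Put $p_1:=q/L$. Four vertices suffice.

Since $np_1\to\infty$, whp the first vertex is born before $p_1$. The expected number of edges from it into $A_{p_1}$ is at most $\lambda(p_1)=o(1)$, so whp it is still isolated at time $p_1$.

By Lemma~\ref{lem:moments}, whp $A^-$ has at least $e^{\sqrt L}/2$ isolated vertices. Given $A^-$, their birth times are independent and uniform in $[0,p_-]$. As $p_1/p_-\ge L^{-2}$, whp one of them is isolated throughout $[p_1,p_-]$.

Similarly, whp $A_{\bar p}$ has an isolated vertex. Choose one as a function of $A_{\bar p}$. With probability $p_-/\bar p=1-o(1)$ it was born by time $p_-$, and it then covers $[p_-,\bar p]$.

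Finally, by Lemma~\ref{lem:nonew}, whp a last isolated vertex was born by time $\bar p$. It covers $[\bar p,\pisol)$.
\end{proof}

\section{Critical window and supercritical regime}\label{sec:super}

In this section we show that whp $A_p^\circ$ is rigid for all $p\in[p_-,p_+]$.

\subsection{Traversability}

Two vertices are \emph{neighbours in $A$} if they lie in a common edge inside $A$. This defines a graph on $A$. The following notion is adapted from~\cite{CDKS}.

\begin{definition}
A set $S\subseteq A$ is \emph{traversable in $A$} if it induces a connected subgraph of this graph.
\end{definition}

A \emph{bad function} for $A$ is a solution $A^\circ\to\QQ/\ZZ$ with no global extension. Borrowing a term from coding theory, we call a non-empty set $S\subseteq A^\circ$ a \emph{stopping set} of $A$ if no edge inside $A$ meets $S$ in exactly one vertex.

\begin{lem}\label{lem:traversable}
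The support of a bad function is a stopping set. If it has smallest size among the supports of bad functions, then it is traversable.
\end{lem}

\begin{proof}
An equation with coefficients $\pm1$ cannot hold with exactly one non-zero term, which gives the first claim. If the support is not traversable, split it into two non-empty parts such that no edge inside $A$ meets both. The function is then a sum of two solutions with smaller supports. At least one of them is bad.
\end{proof}

\subsection{Small supports}

\emph{Mark} each vertex of $V$ with probability $\delta:=L^{-1/k}$, independently of everything else. Let $M_p$ be the set of marked vertices of $A_p$. Fix $\alpha\in(0,1)$ with $\alpha\log(e/\alpha)\le\eps/8$. A vertex $x$ is \emph{rich} if there are at least $\alpha L$ edges from $x$ into the unmarked part of $A^-$ that are pairwise disjoint apart from $x$. Otherwise it is \emph{poor}.

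A \emph{search of length $j$} is a sequence $(x,e_1,\dots,e_j)$ in which each edge $e_i$ meets $\{x\}\cup e_1\cup\dots\cup e_{i-1}$ but is not contained in it. The search \emph{discovers} the set $F=\{x\}\cup e_1\cup\dots\cup e_j$. For $j\le L^2$, applying~\eqref{eq:step} at every step gives
\begin{equation}\label{eq:search}
 \sum_{\text{searches of length }j}\Pr(F\subseteq A^+)\le Le^L(2L^4)^j.
\end{equation}

\begin{lem}\label{lem:typical}
There is a constant $C$ such that whp the following hold.
\begin{itemize}
\item[(T1)] Every vertex of $A^+$ has at most $CL$ neighbours in $A^+$.
\item[(T2)] Any two poor vertices of $A^+$ are at distance at least $5$ in $A^+$.
\item[(T3)] Every vertex has fewer than $C$ twins in $A^+$.
\end{itemize}
\end{lem}

\begin{proof}
Let $C$ be a large integer and $j:=\lceil L\rceil$. If $x$ has more than $CL$ neighbours, then $A^+$ contains at least $(CL/(2k))^j$ searches of length $j$ that start at $x$ and use only edges containing $x$. By~\eqref{eq:step}, their expected number is at most $(2L)^j$. So this has probability at most $(4k/C)^j\le n^{-2}$, which proves (T1). By~\eqref{eq:twins}, a given vertex has at least $C$ twins in $A^+$ with probability at most $n^{-C\eps/2}\le n^{-2}$, which proves (T3).

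For (T2), let $S\subseteq F$, where $|F|\le4k$, $|S|\in\{1,2\}$ and $S$ is not a pair of twins. Condition on $F\subseteq A^+$. The unmarked part $W$ of $A^-\setminus F$ is a $p'$-random subset of $V\setminus F$, where $(1-o(1))L=\lambda(p')\le L$. Among the $(S,F)$-pendant edges $e$ with $e\setminus F\subseteq W$, take a maximal family that is pairwise disjoint outside $F$. If every vertex of $S$ is poor, this family has fewer than $\alpha L|S|$ members. We sum over the possible families, and apply Lemma~\ref{lem:pendant} with their vertices added to $F$. The probability that every vertex of $S$ is poor is therefore at most
\begin{align*}
 \sum_{i\le\alpha L|S|}\frac{(L|S|)^i}{i!}\cdot2e^{-|S|\lambda(p')}
 &\le2(e/\alpha)^{\alpha L|S|}e^{-|S|\lambda(p')}\\
 &\le e^{-(1-\eps/4)L|S|}.
\end{align*}

Taking $|S|=1$ and $F$ a pair of twins, we see from~\eqref{eq:twins} that the expected number of poor vertices of $A^+$ with a twin in $A^+$ is at most $Le^{\eps L/4}n^{-\eps/2}=o(1)$. Two vertices at distance at most $4$ are discovered by a search of length at most $4$. By~\eqref{eq:search}, the expected number of such pairs that are poor and are not twins is at most $L^{O(1)}e^{L-(2-\eps/2)L}=o(1)$.
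\end{proof}

Suppose that (T2) holds and that $S$ is a stopping set of $A_p$, where $p\in[p_-,p_+]$. Every edge inside $A_p$ that contains one vertex of $S$ contains a second. Consequently:
\begin{itemize}
\item[(S)] every rich vertex of $S$ has at least $\alpha L$ unmarked neighbours in $S$, and every poor vertex of $S$ has a rich neighbour in $S$.
\end{itemize}

\begin{lem}\label{lem:small}
Whp no $A_p$ with $p\in[p_-,p_+]$ has a traversable stopping set of size at most $L^2$.
\end{lem}

\begin{proof}
Assume (T2) and (T3), and let $S$ be such a set, of size $s$. By (S) we have $s\ge\alpha L$. By traversability, some search of length less than $s$ discovers a set $F$ with $S\subseteq F\subseteq A^+$. By (T3), some $S'\subseteq S$ of size at least $s/C$ contains no twins. As $S$ is a stopping set, no $(S',F)$-pendant edge $e$ satisfies $e\setminus F\subseteq A^-$. By~\eqref{eq:search} and Lemma~\ref{lem:pendant}, the probability that such $F$ and $S'$ exist is at most
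\[
 \sum_{\alpha L\le s\le L^2}sLe^L(2L^4)^s\cdot2^{ks}\cdot2e^{-s\lambda(p_-)/C}=o(1).\qedhere
\]
\end{proof}

\subsection{Large supports}

Put $\eta:=\delta\log L$ and $\theta:=\sqrt\delta$. Then
\[
 \delta=o(\eta),\qquad\eta\log L=o(\theta),\qquad\theta=o(1),\qquad\log n=o(\theta L^2).
\]

\begin{definition}
Let $M\subseteq R\subseteq V$ and $s\ge L^2$. An \emph{$s$-sketch in $(R,M)$} is a triple $(F,S_0,\Sigma)$ such that
\begin{itemize}
\item $F\subseteq R$ is traversable in $F$, and $1\le|F|\le\eta s$;
\item $S_0\subseteq F\cap M$;
\item $\Sigma$ is a set of at most $\eta s$ equations on edges inside $F$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:count}
If every vertex of $R$ has at most $CL$ neighbours in $R$, then there are at most $e^{o(\theta s)}$ many $s$-sketches in $(R,M)$.
\end{lem}

\begin{proof}
Explore $F$ by breadth-first search. For the $i$-th vertex, record which of its neighbours in $R$ are first discovered from it. If $|F|=t$, the record is a subset of size $t-1$ of a set of size at most $tCL$. Together with the starting vertex, it determines $F$. So there are at most $n(eCL)^t$ choices of $F$ of size $t$.

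Given $F$, there are at most $2^{\eta s}$ choices of $S_0$. The edges inside $F$ carry at most $\eta s(2CL)^k$ equations, so there are at most $(e(2CL)^k)^{\eta s}$ choices of $\Sigma$. The total is at most $n\exp(O(\eta s\log L))=e^{o(\theta s)}$.
\end{proof}

We now build a function on $V$ from a sketch. All choices are made by fixed rules and depend only on $M$, $S_0$ and $\Sigma$. For each $x\in V\setminus M$ that has an edge into $M$, choose one such edge $e_x$ and one equation on it. Define vectors $z_x\in\ZZ^{S_0}$ as follows.
\begin{itemize}
\item For $x\in S_0$, let $z_x$ be the basis vector of $x$. For $x\in M\setminus S_0$, let $z_x:=0$.
\item For $x\notin M$ with $e_x$ defined, let $z_x$ be the unique vector for which the chosen equation on $e_x$ holds.
\item For all remaining $x$, let $z_x:=0$.
\end{itemize}
For an equation $\sigma$ on an edge $e$, put $z_\sigma:=\sum_{x\in e}\sigma_xz_x$. This vector has length at most $k^2$. Set
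\[
 Q:=\ZZ^{S_0}/\langle z_\sigma\mid\sigma\in\Sigma\rangle,
\]
and embed $Q$ in a divisible group $\bar Q$. Let $u\colon V\to\bar Q$ send $x$ to the class of $z_x$, and let $\cB$ be the set of edges that $u$ violates. By (A3), we may choose a global solution $u^*\colon V\to\bar Q$ such that
\begin{equation}\label{eq:Z}
 Z:=\{x\in V\mid u(x)\ne u^*(x)\}\quad\text{satisfies}\quad|Z|\le\frac{|\cB|}{\eps D}.
\end{equation}

\begin{definition}
An $s$-sketch in $(A_p,M_p)$ is \emph{atypical} if one of the following holds.
\begin{itemize}
\item[(a)] $|\cB|\ge\eps\theta sD/p$, and some set $X\subseteq A_p$ with $|X|\le\eta s$ meets every edge of $\cB$ inside $A_p$.
\item[(b)] $|\cB|<\eps\theta sD/p$ and $|Z\cap(A_p\setminus M_p)|\ge20\theta s$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:sketch}
Whp there is no atypical $s$-sketch in $(A_p,M_p)$ for any integer $s\in[L^2,n]$ and any $p$ in
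\[
 P:=\{p_-,p_+\}\cup\left([p_-,p_+]\cap n^{-3}\ZZ\right).
\]
\end{lem}

\begin{proof}
Fix $p$ and $s$. Let $\cR$ be the event that an atypical $s$-sketch exists and every vertex of $A_p$ has at most $CL$ neighbours in $A_p$. By (T1) and a union bound, it suffices to show that $\Pr(\cR)\le e^{-\Omega(\theta s)}$.

Let $M$, $R'$ and $W$ be independent random subsets of $V$ with densities $\delta p$, $p'$ and $p'$, where $(1-\delta p)(1-p')^2=1-p$. Then $p/3\le p'\le p$. Put $R:=M\cup R'$ and $A:=R\cup W$. The pair $(A,M)$ has the law of $(A_p,M_p)$, and we identify the two.

Let $\cR'$ be the event that every vertex of $R$ has at most $CL$ neighbours in $R$, and that some $s$-sketch in $(R,M)$ satisfies one of the following.
\begin{itemize}
\item[(a$'$)] $|\cB|\ge\eps\theta sD/p$ and $W$ contains no edge of $\cB$.
\item[(b$'$)] $|\cB|<\eps\theta sD/p$ and $|Z\cap W|\ge7\theta s$.
\end{itemize}

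We first compare the two events. Condition on an outcome of $(A,M)$ in $\cR$, and fix an atypical sketch. The vertices are still independent. Each vertex of $A$ lies in $R\setminus W$ with probability at least $1/3$, and each vertex of $A\setminus M$ lies in $W$ with probability at least $1/2$.

In case (a), the event $\cR'$ holds as soon as $F\cup X\subseteq R\setminus W$. In case (b), we have $F\subseteq R$ with probability at least $3^{-\eta s}$. Independently of this, with probability at least $1/2$, at least $7\theta s$ of the $19\theta s$ or more vertices of $(Z\cap A)\setminus(M\cup F)$ lie in $W$. Hence
\begin{equation}\label{eq:transfer}
 \Pr(\cR)\le2\cdot3^{2\eta s}\,\Pr(\cR').
\end{equation}

Now condition on $(R,M)$ instead, and fix a sketch in $(R,M)$. This determines $\cB$ and $Z$, while $W$ is still $p'$-random. For (a$'$), apply Lemma~\ref{lem:janson} to $\cB$. Here $\nu=|\cB|(p')^k$, and~\eqref{eq:step}, applied with $F$ a single edge, gives $\Delta\le2kL\nu$. So (a$'$) has probability at most
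\[
 \exp\left(-\frac{|\cB|(p/3)^k}{3kL}\right)\le\exp\left(-\frac{\eps\theta s\lambda(p)}{3^{k+1}kL}\right)=e^{-\Omega(\theta s)}.
\]
For (b$'$), the bound~\eqref{eq:Z} gives $\EE|Z\cap W|\le\theta s$, so the probability is at most $e^{-7\theta s}$. By Lemma~\ref{lem:count} we obtain $\Pr(\cR')\le e^{-\Omega(\theta s)}$, and~\eqref{eq:transfer} completes the proof.
\end{proof}

\begin{lem}\label{lem:nobad}
Whp no $A_p$ with $p\in[p_-,p_+]$ has a bad function.
\end{lem}

\begin{proof}
Whp any two birth times differ by more than $n^{-3}$, so it suffices to consider $p\in P$. Let $\cE$ be the event that some such $A_p$ has a bad function. On $\cE$, choose such a $p$ and a bad function $f$ for $A_p$ with smallest support $S$, using the birth times only. Write $A:=A_p$, $M:=M_p$ and $s:=|S|$, and extend $f$ by zero to a solution on $A$.

Let $S_0:=S\cap M$, and let $X$ be the set of vertices in $S\setminus M$ with no edge into $M$. Let $S^*$ consist of those $x\in S$ that have at least $\alpha L$ edges into $A$, pairwise disjoint apart from $x$. Given the birth times, a vertex of $S^*$ lies in $X$ with probability at most $\exp(-\alpha L\delta^{k-1})\le\delta$. By Markov's inequality, with conditional probability at least $1/2$ the marks satisfy
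\begin{equation}\label{eq:marks}
 |S_0|+|X\cap S^*|\le4\delta s.
\end{equation}
We show that $\cE$ and~\eqref{eq:marks} cannot hold together with the conclusions of Lemmas~\ref{lem:typical}, \ref{lem:small} and~\ref{lem:sketch}. This implies that $\Pr(\cE)/2=o(1)$. So suppose that they all hold. By Lemma~\ref{lem:traversable}, $S$ is a traversable stopping set, and hence $s>L^2$.

\smallskip
\emph{Step 1: connecting $S_0$ with few edges.}
In this step distances are measured in the graph induced on $S$ by the neighbour relation of $A$. Let $Y\subseteq S$ be a maximal set with pairwise distances at least $5$. By (T2), we may choose it to contain all poor vertices of $S$. The balls of radius $2$ around the vertices of $Y$ are disjoint, and by (S) each has at least $\alpha L$ elements. Thus $|Y|\le s/(\alpha L)\le\delta s$. Every vertex of $S\setminus S^*$ is poor, so
\begin{equation}\label{eq:X}
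 |X|\le5\delta s\le\eta s.
\end{equation}

Every vertex of $S$ is within distance $4$ of $Y$. As $S$ is traversable, joining the pairs in $Y$ at distance at most $9$ gives a connected graph on $Y$. Hence $Y\cup S_0$ can be connected using at most $9|Y|+4|S_0|=O(\delta s)$ edges inside $A$.

\smallskip
\emph{Step 2: the sketch.}
The vectors $z_x$ are determined by $M$ and $S_0$. Let $\psi\colon\ZZ^{S_0}\to\QQ/\ZZ$ send the basis vector of each $x\in S_0$ to $f(x)$. We claim that
\begin{equation}\label{eq:psi}
 \psi(z_x)=f(x)\qquad\text{for all }x\in A\setminus X.
\end{equation}
This is clear for $x\in M$. If $x\notin M$ and $e_x$ is defined, then $e_x\subseteq A$, so $f$ satisfies the equation that defines $z_x$. In the remaining case $x\notin S$, and both sides vanish.

By Lemma~\ref{lem:lattice}, among the equations on edges inside $A\setminus X$ there is a set $\Sigma$ of size $O(|S_0|)$ whose vectors $z_\sigma$ are non-zero and generate the vectors of all these equations. The edge of each $\sigma\in\Sigma$ contains a vertex $x$ with $z_x\ne0$. Either $x\in S_0$, or the edge $e_x\subseteq A$ meets $S_0$.

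Let $F$ be the union of $Y\cup S_0$, the edges from Step~1, and these at most two edges for each $\sigma\in\Sigma$. Then $F$ is traversable in $F$ and $|F|=O(\delta s)$. So $(F,S_0,\Sigma)$ is an $s$-sketch in $(A,M)$.

By the choice of $\Sigma$, the function $u$ of this sketch violates no edge inside $A\setminus X$. The sketch is not atypical. In view of~\eqref{eq:X}, the failure of (a) gives $|\cB|<\eps\theta sD/p$. The failure of (b) then gives
\begin{equation}\label{eq:ZA}
 |Z\cap(A\setminus M)|<20\theta s.
\end{equation}

\smallskip
\emph{Step 3: a smaller bad function.}
By~\eqref{eq:psi}, we have $\psi(z_\sigma)=0$ for all $\sigma\in\Sigma$. Hence $\psi$ induces a homomorphism on $Q$, which extends to $\bar\psi\colon\bar Q\to\QQ/\ZZ$. The global solution $g:=\bar\psi\circ u^*$ agrees with $f$ on $A\setminus(X\cup Z)$.

The restriction of $f-g$ to $A^\circ$ is again bad, so its support $S'$ is a stopping set. By~\eqref{eq:X} and~\eqref{eq:ZA}, it has at most $21\theta s$ unmarked vertices. Double counting with (S) and (T1) shows that it has at most $21C\theta s/\alpha$ rich vertices. By (S) and (T2), it has no more poor vertices than rich ones. Therefore $|S'|\le42C\theta s/\alpha<s$, contradicting the choice of $f$.
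\end{proof}

\subsection{Uniqueness of extensions}

\begin{lem}\label{lem:unique}
Whp every global solution that vanishes on $(A^-)^\circ$ is zero.
\end{lem}

\begin{proof}
Suppose that such a solution has support $Y\ne\emptyset$. Each of the $D$ edges at a vertex of $Y$ contains a second vertex of $Y$. Hence $|Y|\ge n^\eps/q$ by~\eqref{eq:pairs}.

Each $y\in Y$ either has no edge into $A^-$, or has an edge into $A^-$ that contains an isolated vertex $x\ne y$ of $A^-$. By Lemma~\ref{lem:pendant}, the expected number of vertices of the first kind is at most $2ne^{-\lambda(p_-)}$. For the second kind, sum over the at most $knD$ choices of $x$, $y$ and the edge. By Harris's inequality, each choice has probability at most $p_-^{k-1}\cdot2e^{-\lambda(p_-)}$. The expected number of vertices of either kind is thus
\[
 O\left(Lne^{-\lambda(p_-)}\right)=O\left(Le^{\sqrt L}/q\right)=o(n^\eps/q),
\]
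and Markov's inequality finishes the proof.
\end{proof}

Since $(A^-)^\circ\subseteq A_p^\circ$ for $p\ge p_-$, Lemmas~\ref{lem:criterion}, \ref{lem:nobad} and~\ref{lem:unique} yield the following.

\begin{cor}\label{cor:core}
Whp $A_p^\circ$ is rigid for all $p\in[p_-,p_+]$ simultaneously.
\end{cor}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:window}}

Parts (i) and (ii) of Theorem~\ref{thm:main} follow from Corollary~\ref{cor:pisol} and Lemma~\ref{lem:cover}.

If $A^\circ$ is rigid, then the indicator function of an isolated vertex is a solution on $A$ that does not extend. By Corollaries~\ref{cor:pisol} and~\ref{cor:core}, whp $A_p$ is therefore rigid at time $\pisol$ but not just before it. Every vertex $x$ born later is non-isolated at birth, by the definition of $\pisol$. Adding such a vertex to a rigid set preserves rigidity, since an equation through $x$ determines the value at $x$ from the earlier values. This proves (iii).

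In Theorem~\ref{thm:window} we have $p\in[p_-,p_+]$ for large $n$, because $\mu$ is decreasing on $[q,1]$. The theorem follows from Corollary~\ref{cor:core}, Lemma~\ref{lem:moments} and the method of moments.\qed

\subsection{Proof of Theorem~\ref{thm:freiman}}

Let $V:=G$ and $k:=2h$. The edges are the sets of $2h$ distinct elements that can be ordered so as to satisfy~\eqref{eq:freiman}. Each such ordering gives an equation.

\smallskip
\emph{Conditions (A1) and (A2).}
The system is translation invariant, and hence regular. There are $n^{2h-1}$ tuples satisfying~\eqref{eq:freiman}, and a proportion $O(1/n)$ of them have a repeated entry. Thus $D=\Theta(n^{2h-2})$ and $nq=\Theta(n^{1/(2h-1)})$. For $2\le|T|\le2h-1$ we have $d(T)=O(n^{2h-1-|T|})$, so
\[
 d(T)q^{2h-|T|}=O\left((nq)^{2h-2}/n\right)=O\left(n^{-1/(2h-1)}\right).
\]

\smallskip
\emph{Condition (A3).}
We argue as in~\cite{BLR}. Let $\Gamma$ be any abelian group and $f\colon G\to\Gamma$. Let $\beta$ be the proportion of tuples satisfying~\eqref{eq:freiman} whose images under $f$ do not satisfy it. Then $\beta=O(b(f)/(nD)+1/n)$. Fix a small constant $\beta_0\in(0,1/12)$. If $\beta>\beta_0$, then $b(f)=\Omega(nD)$, and (A3) holds because $w(f)\le n$. So assume that $\beta\le\beta_0$.

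Write $\partial_tf(x):=f(x+t)-f(x)$. For uniform $x,y,t\in G$, complete the pairs $(x+t,y)$ and $(y+t,x)$ to solutions of~\eqref{eq:freiman} by the same random entries $y_3,\dots,y_{2h}$. Both solutions are uniformly distributed, so $\partial_tf(x)=\partial_tf(y)$ with probability at least $1-2\beta$.

Now fix $t$, and use $\partial_tf(x)=\partial_{t'}f(x)+\partial_{t-t'}f(x+t')$ with $t'$ uniform. This shows that $\partial_tf(x)=\partial_tf(y)$ with probability at least $1-4\beta$. Hence $\partial_tf$ takes some value $\phi(t)$ on at least $(1-4\beta)n$ elements. As $12\beta<1$, the same identity shows that $\phi$ is additive. Averaging over $x$, we find that $f$ differs from an affine map $y\mapsto f(x)+\phi(y-x)$ on a set $Z$ of size at most $4\beta n$.

Every edge that meets $Z$ in exactly one vertex is violated. Pairs lie in $O(D/n)$ edges, so for small $\beta_0$ we obtain
\[
 b(f)\ge|Z|\bigl(D-|Z|\cdot O(D/n)\bigr)\ge|Z|D/2.
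\]
This proves (A3). The case $b(f)=0$ shows that all global solutions are affine. Every Freiman homomorphism of order $h$ is a solution, so by Theorem~\ref{thm:main}, whp $A_p$ is $h$-rigid for all $p\ge\pisol$.

\smallskip
\emph{The subcritical range.}
Here we must also consider solutions of~\eqref{eq:freiman} with repeated entries. A \emph{relation} is a non-zero vector $a\in\ZZ^G$ with
\[
 \sum_ya_y=0,\qquad\sum_y|a_y|\le2h,\qquad\sum_ya_yy=0.
\]
A function $f$ on $A$ is a Freiman homomorphism of order $h$ if $\sum_ya_yf(y)=0$ for every relation supported on $A$.

Let $J$ be the set of $g\in\{2,\dots,h\}$ with $|gG|<n^{1/g}$. We claim that some prime $\ell$ divides all members of $J$. Otherwise take a minimal subset $\{m_1,\dots,m_j\}$ of $J$ with greatest common divisor $1$, so that $j\ge2$. By minimality, for each $i$ some prime divides all these numbers except $m_i$. These primes are distinct, so $m_i\ge2^{j-1}\ge j$ for all $i$. But $G=m_1G+\dots+m_jG$, which gives the contradiction $n\le\prod_i|m_iG|<n$.

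Consider a relation whose support has size $t$ and whose coefficients have greatest common divisor $g$. Call it \emph{rare} if $t<2h$ and $g\notin J$. In that case $|gG|\ge n^{1/g}$. Moreover, $t<2h$ and $tg\le2h$ imply that $(t-1)/(2h-1)<1/g$.

For a given list of coefficients, the equation $\sum_ia_iy_i=0$ has $n^t/|gG|$ solutions. By translation invariance, $n^{t-1}/|gG|$ of them have $y_1=x$. Hence the probability that a given $x$ lies in a rare relation whose other elements are in $A^+$ is at most a bounded sum of terms
\[
 (np_+)^{t-1}/|gG|\le n^{(t-1)/(2h-1)-1/g+o(1)}=n^{-\Omega(1)}.
\]
So whp the first element to be born lies in no rare relation supported on $A^+$. By Harris's inequality and Lemma~\ref{lem:pendant}, the expected number of elements of $A^+$ that lie in such a relation and have no edge into $A^-$ is at most $np_+\cdot n^{-\Omega(1)}\cdot2e^{-\lambda(p_-)}=o(1)$.

By Corollary~\ref{cor:pisol} and Lemma~\ref{lem:cover}, whp each non-empty $A_p$ with $p<\pisol$ therefore has an isolated element $x$ lying in no rare relation supported on $A_p$. Every relation supported on $A_p$ then satisfies $\ell\mid a_x$. So the indicator function of $x$, with values in $\ZZ_\ell$, is a Freiman homomorphism of order $h$.

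It remains to see that this function is not affine. Expose distinct random elements of $G$ one at a time. Until the smallest coset containing them is $G$, each new element at least doubles its size with probability at least $1/2$. Thus whp the first two blocks of $\lfloor(\log n)^2/4\rfloor$ elements are born by time $(\log n)^2/n$, and neither block lies in a coset of a proper subgroup. One of them avoids $x$. For $p\ge(\log n)^2/n$, an affine map vanishing on $A_p\setminus\{x\}$ is therefore zero. This proves (i).

\smallskip
\emph{The critical window.}
Suppose that a solution of~\eqref{eq:freiman} also has equal sums for a second partition of the indices into two $h$-sets. Then twice a signed sum over a non-empty proper subset of its entries vanishes. For a uniform solution and a given subset, this has probability $1/|2G|$. Hence
\[
 D=\left(1+O\left(\frac1{|2G|}\right)\right)\frac{n^{2h-2}}{h!(h-1)!}.
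\]
For $p$ as in (ii) we get $\lambda(p)=(\log n+\log\log n+c)/(2h-1)+o(1)$, and thus $\mu(p)\to(\kappa e^{-c})^{1/(2h-1)}$. Now apply (i) and Theorem~\ref{thm:window}.\qed

\subsection{Proof of Theorem~\ref{thm:H}}

We use the following theorem of Wilson.

\begin{thm}[\cite{Wilson}]\label{thm:wilson}
On a set of at least $v+r$ points, every $H$-divisible $r$-vector is an integer combination of copies of $H$ on that set.
\end{thm}

For any sequence $\mathbf g=(g_0,\dots,g_r)$ of positive integers, call an $r$-vector $y$ \emph{$\mathbf g$-divisible} if $g_{|J|}$ divides $\deg_y(J)$ whenever $|J|\le r$. The \emph{span} of $y$ is the union of the $r$-sets in its support. The next lemma is a localised form of the usual induction for integral designs~\cite{GJ}.

\begin{lem}\label{lem:cone}
Let $T\subseteq[N]$ with $|T|=2r$. Every $\mathbf g$-divisible $r$-vector $y$ is a sum of $\mathbf g$-divisible $r$-vectors, each of which has a span of size at most $2r$ contained in $T\cup e$ for some $e$ in the support of $y$.
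\end{lem}

\begin{proof}
We use induction on $r\ge0$, and then on the number of points of the span of $y$ outside $T$. If there are no such points, as when $r=0$, there is nothing to prove. Otherwise let $x$ be one.

The link of $x$ in $y$ is a $(g_1,\dots,g_r)$-divisible $(r-1)$-vector. Decompose it by induction, using a subset of $T$ of size $2r-2$. For each summand $y'$, choose $x'\in T$ outside its span and form $x*y'-x'*y'$. Here $x*y'$ is obtained from $y'$ by adding $x$ to every set in its support.

The degree of a set $J$ in this vector is $\pm\deg_{y'}(J\setminus\{x,x'\})$ if $J$ contains exactly one of $x$ and $x'$, and is zero otherwise. So the vector is $\mathbf g$-divisible, and its span is as required. Subtract all these vectors from $y$. The span of the remainder avoids $x$, and each set in its support lies in $T\cup e$ for some $e$ in the support of $y$. Apply the induction hypothesis to the remainder.
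\end{proof}

Let $V$ be the set of $r$-subsets of $[N]$, so that $n=\binom Nr$. The edges of the system are the copies of $H$, each with the single equation $\sigma=(1,\dots,1)$. The system is regular with $D=\Theta(N^{v-r})$. A copy of a subgraph $H'$ of $H$ lies in $O(N^{v-v(H')})$ copies of $H$, so strict balancedness gives (A2).

To verify (A3), let $\Gamma$ be divisible and let $f\colon V\to\Gamma$ violate a proportion $\beta=kb(f)/(nD)$ of the copies of $H$. Choose a uniformly random set $T^*\subseteq[N]$ of size $v+2r$. Let $Z$ consist of those $e\in V$ for which $T^*\cup e$ contains a violated copy. For uniform $e$, the set $T^*\cup e$ has bounded size and is uniform given its size. Hence $\EE|Z|=O(\beta n)$, and we may fix $T^*$ with $|Z|=O(b(f)/D)$.

Let $y$ be an integer combination of copies of $H$ that is supported outside $Z$. Apply Lemma~\ref{lem:cone} with some $T\subseteq T^*$, and then apply Theorem~\ref{thm:wilson} to each summand inside the corresponding set $T^*\cup e$. This writes $y$ as a combination of copies that are not violated, so $\sum_ey_ef(e)=0$. Therefore $f$ defines a homomorphism on the image of $\ZZ^{V\setminus Z}$ in $U(V)$. As $\Gamma$ is divisible, this extends to a global solution. Thus $w(f)\le|Z|=O(b(f)/D)$, and the system is admissible for a suitable $\eps$.

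We have $A_p=\cG_p$, and statement (i) says that $A_p$ has no isolated vertex. The case $A_p=\emptyset$ is trivial. By Theorem~\ref{thm:main} and Lemma~\ref{lem:criterion}, whp the map $U(A_p)\to U(V)$ is an isomorphism whenever $A_p\ne\emptyset$ satisfies (i). Its injectivity, together with Theorem~\ref{thm:wilson}, gives (ii). The map remains an isomorphism after tensoring with $\ZZ_m$, which gives the last assertion.

Conversely, suppose that an edge $e$ of $\cG_p$ lies in no copy of $H$ in $\cG_p$. Then the vector with the single non-zero entry $g_0g_1\cdots g_r$ at $e$ shows that (ii) fails.\qed

\section{Concluding remarks}\label{sec:conc}

\subsection{Alternative models}

We used (A2) to make the edges at a small set of vertices nearly independent. It fails when $H$ is not strictly balanced, and our proof says nothing about that case. It would also be natural to drop (A1). For Freiman homomorphisms on a random subset of an interval of integers, for example, one expects the last isolated element to lie near an endpoint.

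\subsection{Other notions of rigidity}

Commutativity of the coefficients is essential in Lemma~\ref{lem:lattice}, and we do not know the threshold for extending Freiman homomorphisms into arbitrary groups. Finally, Theorem~\ref{thm:window} shows that $U(A_p)\cong U(V)\oplus\ZZ^{I_p}$ whp inside the critical window. What are the rank and the torsion of $U(A_p)$ much earlier, when $\lambda(p)$ is a constant?

\end{document}
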